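\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Regularity and uniqueness for phase-field fracture\\ under monotonicity constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study the unilateral $L^2$-gradient flow of the Ambrosio--Tortorelli energy in linearized elasticity, in any dimension $d$ and with no regularization of the phase field beyond the Dirichlet integral. When the body is in equilibrium at every time, we construct a global solution which is strong outside a closed set of $(d-2)$-dimensional measure zero, and we prove that a singularity can form only where the displacement becomes infinite. As long as the displacement is bounded, the solution is regular and unique in the energy class. The main tool is a scale-invariant bound on the energy released in a ball by a material whose stiffness decreases in time; it follows from the monotonicity of a trace. When the displacement is relaxed by a friction term, as in the model of Takaishi and Kimura, we obtain global regularity and uniqueness in every dimension.

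\section{Introduction}

Damage and fracture are irreversible, so their phase-field descriptions are gradient flows subject to a monotonicity constraint. Kimura and Negri \cite{KN} studied the prototype $\dot z=[\Delta z+F]_+$, with $F\in L^2(0,T;L^2)$ given, and showed that the energy balance singles out one solution. They also observed that the intended application lies outside this setting. In fracture, $F$ contains the elastic energy density, which depends on $z$ and is a priori barely better than integrable. Here we deal with the coupled problem. We consider the energy
\[
 \F(t,u,z)=\int_\Omega \tfrac12 g(z)\,\C e:e+\tfrac12|\nabla z|^2+\psi(z)-f(t)\cdot u\,dx ,
 \qquad e=\eps(u+u_D(t)),
\]
where $u+u_D$ is the displacement, $\eps$ is the symmetric gradient and $z\in[0,1]$ is the damage. Its unilateral gradient flow is
\begin{equation}\label{sys}
 \begin{cases}
 \alpha\dot u-\dv\big(g(z)\,\C e\big)=f,\\
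 \dot z=[\Delta z+F]_+ ,
 \end{cases}
 \qquad F=-\tfrac12 g'(z)\,\C e:e-\psi'(z).
\end{equation}
The Ambrosio--Tortorelli energies correspond to $g(z)=(1-z)^2+\eta$ and $\psi(z)=cz^2$ or $cz$. For $\alpha=0$, \eqref{sys} is the standard viscous model of phase-field fracture \cite{MWH,KTT}. For $\alpha>0$ it is the vectorial form of the system of Takaishi and Kimura \cite{TK}, with a residual stiffness $\eta>0$.

Three notions of solution are in use. Strong solutions need $F\in L^2$. For related damage systems they have been constructed for short times \cite{BS,LRR}; for the uncoupled equation see \cite{AK}. A weaker notion combines a one-sided variational inequality with an energy inequality \cite{HK}. It gives global existence, and weak-strong uniqueness has been proved for it in a viscoelastic model \cite{LRR}. The third notion is that of curve of maximal unilateral slope, developed for \eqref{sys} in the plane \cite{Ne,ABN,Al}. In three dimensions, strain estimates have been obtained by replacing the Laplacian with a fractional operator or a $q$-Laplacian, $q>3$ \cite{KRZ,KRZ2}. Finally, for scalar $u$, $\alpha>0$ and no constraint, Rakovsky \cite{Ra} has recently proved regularity in every dimension, following the work of Feng and Prohl \cite{FP}. His proof rests on the De Giorgi--Nash--Moser theorem, which fails for systems \cite{DG}.

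The difficulty is one of scaling. Up to lower order terms, \eqref{sys} is invariant under $(x,t)\mapsto(rx,r^2t)$. The quantities controlled by the energy, $\int|\nabla u|^2$ and $\iint\dot z^2$, scale like $r^{d-2}$. In three dimensions they are thus supercritical, by the same power as in the Navier--Stokes equations.

Our main result, Theorem \ref{t.main}, concerns $\alpha=0$. It provides a global solution whose singular set has $(d-2)$-dimensional parabolic measure zero, and it shows that the displacement is unbounded near every singular point. Hence in three dimensions no crack front is singular, and a solution with bounded displacement is regular and unique. Whether the displacement can actually become infinite when $\alpha=0$ and $d\ge3$ is not decided here. For $\alpha>0$ we prove that no singularity occurs in any dimension (Theorem \ref{t.par}).

The proofs have two ingredients. First, $z$ is a bounded supersolution of a heat equation, so near a given point it can oscillate on only a bounded number of dyadic scales. The use of a bounded sub- or supersolution to find good scales goes back to the regularity theory of diagonal systems, see e.g.\ \cite{Ca}. This argument controls averages in space and time, and it is enough for $\alpha>0$. For $\alpha=0$ the displacement depends on a single time slice, on which a supersolution may change abruptly. To exclude such changes we need a local bound on the dissipation, and the usual local energy inequality does not give one, since it contains the velocity $\dot u$. The second ingredient, Proposition \ref{p.release}, supplies this bound. It estimates the energy released in a ball by the increase of a trace, which is monotone because damage is irreversible. We do not know of an earlier occurrence of this estimate. Its components, Peierls' inequality and localization by the wave equation \cite{CGT}, are classical. The covering argument is that of \cite{CKN}, the use of the Lewy--Stampacchia inequality comes from \cite{AK}, and the relative energy method for damage from \cite{LRR}.

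The results are stated in \S\ref{s.set}. In \S\ref{s.lin} we collect the linear theory and solve a truncated problem, \S\ref{s.uni} deals with uniqueness, and \S\ref{s.reg} contains the estimates common to both cases. The cases $\alpha>0$ and $\alpha=0$ are completed in \S\ref{s.par} and \S\ref{s.qs}.

\section{Setting and statement of the main results}\label{s.set}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded smooth domain. Its boundary is the union of two disjoint closed sets $\Gamma_D\ne\emptyset$ and $\Gamma_N$. We set $Q=\Omega\times(0,T)$ and
\[
 V=\{u\in H^1(\Omega;\R^d):u=0\text{ on }\Gamma_D\}.
\]
We write $\la\cdot,\cdot\ra$ for the integral of a product over $\Omega$, $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $W^{2,1}_p$ for the parabolic Sobolev spaces. The tensor $\C$ is constant, symmetric and positive definite on symmetric matrices, and $|e|_\C^2=\C e:e$. Everything applies also to the \emph{antiplane} setting, where $u$ is scalar and $\eps(u)=\nabla u$. We assume that
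\[
 g,\psi\in C^2([0,1]),\qquad g>0,\qquad g'\le0,\qquad g'(1)=0\le\psi'(1).
\]
The loads $f$ and $u_D$ are smooth in $\overline Q$, and $u_D$ vanishes near $\Gamma_N$. (The friction acting on $u_D$ is included in $f$.) We use the abbreviations
\[
 b=\eps(u_D),\qquad e=\eps(u)+b,\qquad a=g(z),\qquad \sigma=a\,\C e .
\]
The boundary conditions are $u=0$ on $\Gamma_D$, $\sigma n=0$ on $\Gamma_N$ and $\partial_nz=0$ on $\partial\Omega$. The initial damage $z_0\in W^{2,\infty}$ satisfies $0\le z_0\le1$ and $\partial_nz_0=0$. If $\alpha>0$ we take $u_0\in W^{2,\infty}$ satisfying the boundary conditions. If $\alpha=0$, $u_0$ is the equilibrium displacement for $z_0$.

\begin{definition}\label{d.weak}
Let $u\in L^\infty(0,T;V)$ and $z\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, with $0\le z\le1$, $\dot z\ge0$ and $z(0)=z_0$. If $\alpha>0$ let also $u\in H^1(0,T;L^2)$ and $u(0)=u_0$. The pair $(u,z)$ is a \emph{weak solution} if there is $\mu\in L^2(Q)$ such that, for a.e.\ $t$,
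\begin{gather}
 \alpha\la\dot u,\phi\ra+\la\sigma,\eps(\phi)\ra=\la f,\phi\ra\qquad\text{for all }\phi\in V,\label{w1}\\
 \la F,\zeta\ra-\la\nabla z,\nabla\zeta\ra\le\la\mu,\zeta\ra\qquad\text{for all }\zeta\in H^1\cap L^\infty,\ \zeta\ge0,\label{w2}\\
 \F(t,u(t),z(t))+\int_0^t\alpha\|\dot u\|^2+\tfrac12\|\dot z\|^2+\tfrac12\|\mu\|^2\,ds
 \le\F(0,u_0,z_0)+\int_0^t\partial_t\F\,ds,\label{w3}
\end{gather}
where $\partial_t\F=\la\sigma,\dot b\ra-\la\dot f,u\ra$.
\end{definition}

The choice $\mu=[\Delta z+F]_+$ corresponds to the curves of maximal unilateral slope of \cite{KN,Ne}, and the choice $\mu=\dot z$ to the notion of \cite{HK}. Our uniqueness statements therefore cover both.

\begin{definition}\label{d.reg}
A pair $(u,z)$ with $0\le z\le1$ is a \emph{regular solution} if $\nabla u\in C(\overline Q)$, if for every $p<\infty$
\[
 z\in W^{2,1}_p(Q),\qquad u\in L^p(0,T;W^{2,p})\cap W^{1,1}(0,T;W^{1,p}),\qquad \alpha\dot u\in L^p(Q),
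\]
and if \eqref{sys} holds a.e., together with the initial and boundary conditions.
\end{definition}

By the chain rule, a regular solution is a weak solution with $\mu=\dot z$, and \eqref{w3} is then an identity. Both definitions apply in the same way on subintervals $[0,t]$.

For $x\in\overline\Omega$ we write $\Omega_r(x)=\Omega\cap B_r(x)$ and $Q_r(x,t)=\Omega_r(x)\times(t-r^2,t)$, omitting the centre when it is clear. We extend $u$, $z$ and $b$ to negative times by their initial values, and $f$ by $-\dv\sigma(0)$. Then \eqref{w1} holds for all $t<T$, with $f$ bounded.

\subsection{The case $\alpha=0$}

Let $\mathcal P^s$ be the Hausdorff measure for the parabolic distance $|x-y|+|t-t'|^{1/2}$.

\begin{theorem}\label{t.main}
Let $\alpha=0$. There exists a weak solution $(u,z)$ in $[0,T]$ with the following properties. Denote by $\Sigma$ the set of points of $\overline Q$ which have no neighbourhood where $u$ is essentially bounded, and by $S_t$ the projection of $\Sigma\cap(\overline\Omega\times[0,t])$ on $\overline\Omega$.
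\begin{itemize}
\item[i)] $\Sigma$ is a compact subset of $\overline\Omega\times(0,T]$ and $\mathcal P^{d-2}(\Sigma)=0$. In particular $\mathcal H^{d-2}(S_T)=0$.
\item[ii)] For every $t$, in $(\overline\Omega\setminus S_t)\times[0,t]$ the gradient $\nabla u$ is continuous, $z$ is locally of class $W^{2,1}_p$ for all $p<\infty$, and \eqref{sys} holds a.e.
\item[iii)] If $S_t=\emptyset$, then $(u,z)$ is a regular solution in $[0,t]$ and it is the only weak solution in $[0,t]$.
\item[iv)] A point $(x,t)$ belongs to $\Sigma$ if and only if
$\displaystyle\limsup_{r\to0}\,r^{2-d}\iint_{Q_r(x,t)}\dot z^2=+\infty$.
\end{itemize}
\end{theorem}

For $d=3$ the set $S_T$ has zero length and the set of singular times has $\mathcal H^{1/2}$-measure zero. In contrast with \cite{CKN}, the criterion in iv) involves no smallness. Thus singularities which obey the scaling of the equations are excluded, whatever their amplitude.

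\begin{corollary}\label{c.main}
Let $\alpha=0$. If some weak solution has $u\in L^\infty(Q)$, then it is regular and it is the only weak solution. This is always the case for $d=2$, and for every $d$ in the antiplane setting.
\end{corollary}

\subsection{The case $\alpha>0$}

\begin{theorem}\label{t.par}
Let $\alpha>0$ and $d\ge2$. There exists a regular solution in $[0,T]$, and it is the only weak solution.
\end{theorem}

\subsection{Continuous dependence}

All the uniqueness statements come from the following estimate, valid for $\alpha\ge0$.

\begin{proposition}\label{p.uni}
Let $(\bar u,\bar z)$ be a regular solution. Let $(u,z)$ be a weak solution with the same loads and with any initial datum $(u_0',z_0')\in V\times H^1$. Then, for a.e.\ $t$,
\[
 \|u(t)-\bar u(t)\|_{H^1}+\|z(t)-\bar z(t)\|_{H^1}\le C\big(\|u_0'-u_0\|_{H^1}+\|z_0'-z_0\|_{H^1}\big),
\]
where $C$ depends only on the data and on $(\bar u,\bar z)$.
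\end{proposition}

\subsection{Scope of the results}

No smallness is required of the data, of the time $T$ or of the contrast $\max g/\min g$. On the other hand, the constants depend on $\min g$, and nothing is claimed for complete damage. The smoothness of $\partial\Omega$ and the separation of $\Gamma_D$ and $\Gamma_N$ are there to exclude the singularities which the undamaged body would already have.

\section{Linear estimates and truncated evolutions}\label{s.lin}

\subsection{Elasticity with variable stiffness}

We fix $r_0\in(0,1)$, depending only on $\Omega$, so small that $\partial\Omega$ is nearly flat in balls of radius $10r_0$. For $r\le r_0$ the sets $\Omega_r(x)$ then have measure comparable to $r^d$ and satisfy Poincar\'e's inequality uniformly. Let $V_r$ be the space of functions in $V$ which vanish outside $B_r(x)$. By the inequalities of Korn and Poincar\'e,
\[
 \|\phi\|\le Cr\|\nabla\phi\|\le Cr\|\eps(\phi)\|\qquad\text{for }\phi\in V_r .
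\]
For $a$ measurable, with values in $[\min g,\max g]$, consider
\begin{equation}\label{lin}
 \alpha\dot y-\dv\big(a\,\C\eps(y)+G\big)=H,
\end{equation}
with $y=0$ on $\Gamma_D$ and the natural condition on $\Gamma_N$. A solution in $Q_r$ is tested with functions of $V_r$. The first equation of \eqref{sys} has this form, with $G=a\C b$ and $H=f$.

We use four classical facts. Korn's inequality provides the coercivity and the complementing condition on which they rest. The first two are local and are stated for $\alpha>0$ and $r\le r_0$. They apply to solutions of the stationary problem as well, regarded as constant in time.

\begin{itemize}
\item[(E1)] (Higher integrability \cite{GS}.) There is $\kappa>0$ such that solutions in $Q_r$ satisfy
\[
 \Big(\fint_{Q_{r/2}}|\nabla y|^{2+\kappa}\Big)^{\frac2{2+\kappa}}\le C\Big(\fint_{Q_r}|\nabla y|^2+\|G\|_\infty^2+\|H\|_\infty^2\Big).
\]
\item[(E2)] (Schauder estimate \cite{Cam,So}.) Let $[\,\cdot\,]$ be the parabolic H\"older seminorm of exponent $1/2$ in $Q_r$. If $r^{1/2}[a]\le K$, then
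\[
 \sup_{Q_{r/2}}|\nabla y|^2\le C_K\Big(\fint_{Q_r}|\nabla y|^2+\|G\|_\infty^2+r[G]^2+\|H\|_\infty^2\Big).
\]
\end{itemize}
The other two are global. They hold for $2<p<\infty$, uniformly as $a$ and $\nabla a$ range in compact subsets of $C(\overline Q)$ \cite{ADN,So,Am}.
\begin{itemize}
\item[(E3)] If $\alpha=0$, then $\|\nabla y(t)\|_{L^p}\le C(\|G(t)\|_{L^p}+\|H(t)\|_{L^p})$. If $\alpha>0$ and $y$ vanishes at the beginning of a time interval $I$, then $\|\nabla y\|_{L^p}\le C(\|G\|_{L^p}+|I|^{1/2}\|H\|_{L^p})$ in $\Omega\times I$.
\item[(E4)] The solution of \eqref{w1} with the data of \S\ref{s.set} is bounded in $L^\infty(0,T;W^{2,p})$ if $\alpha=0$, and in $W^{2,1}_p(Q)$ if $\alpha>0$.
\end{itemize}

\subsection{A truncated problem}

If $z\in W^{2,1}_2$, $\partial_nz=0$ and $\zeta$ is smooth, then integration by parts and approximation give
\begin{equation}\label{parts}
 \int_{t_1}^{t_2}\!\!\int_\Omega\zeta^2\dot z\,\Delta z
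 =-\Big[\tfrac12\int_\Omega\zeta^2|\nabla z|^2\Big]_{t_1}^{t_2}
 +\int_{t_1}^{t_2}\!\!\int_\Omega\zeta\dot\zeta|\nabla z|^2-2\zeta\dot z\,\nabla\zeta\cdot\nabla z .
\end{equation}
The next lemma is essentially contained in \cite{AK,KN}. We need its pointwise form.

\begin{lemma}\label{l.LS}
Let $H\in L^\infty(Q)$. There is a unique $z\in W^{2,1}_2(Q)$ with $z(0)=z_0$, $\partial_nz=0$ and $\dot z=[\Delta z+H]_+$. If $U\subset\Omega$ is measurable, $H\le\lambda$ in $U\times(0,T)$ and $-\Delta z_0\le\lambda$ in $U$, then
\begin{equation}\label{LS}
 H\le\dot z-\Delta z\le\lambda\qquad\text{a.e.\ in }U\times(0,T).
\end{equation}
Moreover, two solutions satisfy $\|\dot z_1-\dot z_2\|_{L^2(Q)}\le\|H_1-H_2\|_{L^2(Q)}$.
\end{lemma}

\begin{proof}
With $\xi=\dot z-\Delta z-H$, the equation is equivalent to $\dot z\ge0$, $\xi\ge0$, $\xi\dot z=0$. Two solutions thus satisfy $(\xi_1-\xi_2)(\dot z_1-\dot z_2)\le0$. Integrating and using \eqref{parts}, we get the last estimate and uniqueness.

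For existence let $\tau=T/n$ and let $H^k$ be the mean of $H$ over the $k$-th time step. Starting from $z^0=z_0$, let $z^k$ minimize
\[
 \tfrac12\|\nabla z\|^2-\la H^k,z\ra+\tfrac1{2\tau}\|z-z^{k-1}\|^2\qquad\text{among }z\ge z^{k-1}.
\]
The Lewy--Stampacchia inequality for this obstacle problem \cite{Tr,AK} states that $z^k\in H^2$, $\partial_nz^k=0$ and
\[
 H^k\le\frac{z^k-z^{k-1}}\tau-\Delta z^k\le\max\{H^k,-\Delta z^{k-1}\}\qquad\text{a.e.\ in }\Omega .
\]
Since $z^k\ge z^{k-1}$, induction gives $-\Delta z^k\le\lambda$ in $U$, hence the discrete form of \eqref{LS}. Testing with $z^k-z^{k-1}$ gives
\[
 \tfrac12\|\nabla z^k\|^2+\tfrac1\tau\|z^k-z^{k-1}\|^2\le\tfrac12\|\nabla z^{k-1}\|^2+\la H^k,z^k-z^{k-1}\ra .
\]
So a subsequence of the interpolants converges weakly to a nondecreasing $z$ which satisfies \eqref{LS}. Taking $U=\Omega$ we see that $z\in W^{2,1}_2$. Summing the last inequality, passing to the limit and using \eqref{parts}, we get $\iint_Q\xi\dot z\le0$. Hence $\xi\dot z=0$.
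\end{proof}

For $M\ge1$ we replace $F$ by
\[
 F_M=-\tfrac12g'(z)\min\{|e|_\C^2,M\}-\psi'(z).
\]
Note that $-\|\psi'\|_\infty\le F_M\le F$.

\begin{proposition}\label{p.trunc}
System \eqref{sys} with $F_M$ in place of $F$ has a solution $(u_M,z_M)$ in $[0,T]$ with the regularity of Definition \ref{d.reg}. It satisfies $0\le z_M\le1$, and \eqref{w3} with $\mu=\dot z_M$.
\end{proposition}

\begin{proof}
Extend $g$ as a constant and $\psi$ as an affine function to $[1,\infty)$. Let $\lambda=\|\Delta z_0\|_\infty+M\|g'\|_\infty+\|\psi'\|_\infty$ and
\[
 \mathcal K=\{z\in W^{2,1}_2(Q):\ z(0)=z_0,\ \partial_nz=0,\ \dot z\ge0,\ |\dot z-\Delta z|\le\lambda\}.
\]
This set is convex, bounded in every $W^{2,1}_p$, and compact in $C(\overline Q)$. Given $z\in\mathcal K$, let $u$ solve \eqref{w1}; then (E4) applies.

The difference quotients of $u$ in time solve \eqref{lin} with $G$ and $H$ bounded in $L^p(Q)$. If $\alpha=0$, (E3) gives a bound for $u$ in $W^{1,p}(0,T;W^{1,p})$. If $\alpha>0$, we multiply them by a cut-off in time which vanishes for $t\le\tau/2$ and equals $1$ for $t\ge\tau$. Since $\dot u\in L^p(Q)$, (E3) gives $\|\nabla\dot u\|_{L^p(\Omega\times(\tau,2\tau))}\le C\tau^{-1/2}$. As $p>2$, summing over dyadic $\tau$ yields $u\in W^{1,1}(0,T;W^{1,p})$.

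In both cases $e$ ranges in a compact subset of $C(\overline Q)$. By uniqueness for the linear problem, it depends continuously on $z$. Lemma \ref{l.LS} with $H=F_M$ therefore defines a continuous map of $\mathcal K$ into itself, and Schauder's theorem gives a fixed point.

To see that $z\le1$, let $\chi$ be smooth and nondecreasing, zero on $(-\infty,1]$ and positive on $(1,\infty)$. We have $F_M\le0$ where $z>1$. Hence, integrating by parts as in \eqref{parts},
\[
 \iint_Q\chi(z)\dot z^2\le\iint_Q\chi(z)\dot z\,\Delta z
 =-\tfrac12\int_\Omega\chi(z(T))|\nabla z(T)|^2-\tfrac12\iint_Q\chi'(z)|\nabla z|^2\dot z\le0 .
\]
So $\chi(z)\dot z=0$, and $z\le1$. Finally, the chain rule gives
\[
 \tfrac d{dt}\F=-\alpha\|\dot u\|^2-\|\dot z\|^2-\la F-F_M,\dot z\ra+\partial_t\F ,
\]
and \eqref{w3} follows because $F\ge F_M$ and $\dot z\ge0$.
\end{proof}

\section{Uniqueness and continuous dependence}\label{s.uni}

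In this section we prove Proposition \ref{p.uni}. Bars denote quantities of the regular solution and hats denote differences, so that $\hat z=z-\bar z$, $\hat a=a-\bar a$, and so on. Square brackets denote increments between $0$ and $t$, and time integrals are over $(0,t)$.

\medskip\noindent{\bf Step I.} Write $\delta_hz(s)=z(s+h)-z(s)\ge0$. We use \eqref{w2} with $\zeta=\delta_h\bar z(s)$, and the inequality $-\Delta\bar z\ge\bar F-\dot{\bar z}$. For a.e.\ $s$ they give
\begin{align*}
 \delta_h\la\nabla z,\nabla\bar z\ra(s)
 &=\la\nabla z(s),\nabla\delta_h\bar z(s)\ra+\la\nabla\bar z(s+h),\nabla\delta_hz(s)\ra\\
 &\ge\la(F-\mu)(s),\delta_h\bar z(s)\ra+\la(\bar F-\dot{\bar z})(s+h),\delta_hz(s)\ra .
\end{align*}
The function $\la\nabla z,\nabla\bar z\ra$ is continuous in time, and $F$ is bounded from below. We divide by $h$, integrate, and use Fatou's lemma for the term containing $F$. This gives the first of the relations
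\begin{equation}\label{cross}
 \big[\la\nabla z,\nabla\bar z\ra\big]\ge\int\la F-\mu,\dot{\bar z}\ra+\la\bar F-\dot{\bar z},\dot z\ra,
 \qquad
 \big[\tfrac12\|\nabla\bar z\|^2\big]=\int\la\bar F-\dot{\bar z},\dot{\bar z}\ra ,
\end{equation}
while the second one is \eqref{parts}.

\medskip\noindent{\bf Step II.} We split $\F(t,u,z)=\frac12\|\nabla z\|^2+\mathcal G+\ell+\mathcal R$, where
\begin{gather*}
 \mathcal G=\int_\Omega\tfrac12a|\bar e|_\C^2+\psi(z)-f\cdot\bar u,\qquad
 \ell=\la\bar\sigma,\hat e\ra-\la f,\hat u\ra,\\
 \mathcal R=\int_\Omega\tfrac12a|\hat e|_\C^2+\hat a\,\C\bar e:\hat e .
\end{gather*}
Put $\tilde F=-\frac12g'(z)|\bar e|_\C^2-\psi'(z)$. The functions $\mathcal G$ and $\ell$ are absolutely continuous, with
\begin{align*}
 \dot{\mathcal G}&=-\la\tilde F,\dot z\ra+\la a\C\bar e,\dot{\bar e}\ra-\la\dot f,\bar u\ra-\la f,\dot{\bar u}\ra,\\
 \dot\ell&=\la\dot{\bar\sigma},\hat e\ra-\la\dot f,\hat u\ra-\alpha\la\dot{\bar u},\dot{\hat u}\ra .
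\end{align*}
For $\alpha=0$ both sides of the last formula vanish, by \eqref{w1} for $\bar u$ and its time derivative. For $\alpha>0$ the formula follows by taking difference quotients and using \eqref{w1} for $\bar u$ with $\phi=\delta_h\hat u$; note that $\dot{\bar\sigma}\in L^1(0,T;L^2)$. Now \eqref{w1} for $u$, with $\phi=\dot{\bar u}$, gives
\[
 \partial_t\F-\dot{\mathcal G}-\dot\ell
 =\la\tilde F,\dot z\ra+\la\hat a\,\C\dot{\bar e}-\dot{\bar a}\,\C\bar e,\hat e\ra+\alpha\|\dot u\|^2-\alpha\|\dot{\hat u}\|^2 .
\]

\medskip\noindent{\bf Step III.} We insert this identity in \eqref{w3} and combine the result with \eqref{cross}. The dissipation terms add up to $\alpha\|\dot{\hat u}\|^2+\frac12\|\dot{\hat z}\|^2+\frac12\|\mu-\dot{\bar z}\|^2$. Hence
\[
 \big[\mathcal R+\tfrac12\|\nabla\hat z\|^2\big]+\tfrac12\int\|\dot{\hat z}\|^2
 \le\int\la\tilde F-\bar F,\dot z\ra-\la F-\bar F,\dot{\bar z}\ra+\la\hat a\,\C\dot{\bar e}-\dot{\bar a}\,\C\bar e,\hat e\ra .
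\]
Since $g'\le0$, we have $F\ge\tilde F-g'(z)\C\bar e:\hat e$. As $\dot{\bar z}\ge0$, the integrand on the right is at most
\[
 \la\tilde F-\bar F,\dot{\hat z}\ra+\big\la(g'(z)-g'(\bar z))\,\dot{\bar z}\,\C\bar e+\hat a\,\C\dot{\bar e},\hat e\big\ra
 \le C\|\hat z\|\,\|\dot{\hat z}\|+C\omega\,\|\hat z\|_{H^1}\|\hat e\| .
\]
Here $\omega=\|\dot{\bar z}\|_{L^{d+1}}+\|\dot{\bar e}\|_{L^{d+1}}\in L^1(0,T)$, and we used the boundedness of $\bar e$ and Sobolev's inequality. Finally, $\mathcal R\ge c\|\hat e\|^2-C\|\hat z\|^2$ and $[\|\hat z\|^2]\le2\int\|\hat z\|\,\|\dot{\hat z}\|$. Young's inequality and Gronwall's lemma, applied to $\|\hat e\|^2+\|\hat z\|_{H^1}^2$, conclude the proof.\qed

\section{Estimates for the truncated evolutions}\label{s.reg}

From now on, constants may depend on the data of \S\ref{s.set}, but never on $M$, on the centres or on the radii. In this section $(u,z)=(u_M,z_M)$ and $\alpha\ge0$. With $\Lambda=\|\psi'\|_\infty+\|\Delta z_0\|_\infty$ we have
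\begin{equation}\label{super}
 \dot z-\Delta z\ge-\Lambda\qquad\text{in }\Omega\times(-\infty,T).
\end{equation}

\begin{lemma}\label{l.osc}
Let $x\in\overline\Omega$, $t\le T$ and $\theta\in(0,1)$. If $r_k\le r_0$ and $r_{k+1}\le r_k/2$, then
\begin{equation}\label{osc}
 \sum_k r_k^{-d}\int_{t-r_k^2}^{t-\theta r_k^2}\!\!\int_{\Omega_{r_k}(x)}|\nabla z|^2\le C_\theta .
\end{equation}
Moreover, $\iint_{Q_r(x,t)}|\nabla z|^2\le Cr^d$ for $r\le r_0$.
\end{lemma}

\begin{proof}
By \eqref{super}, the function $\omega=(1-z)^2$ satisfies $0\le\omega\le1$, $\partial_n\omega=0$ and
\[
 \dot\omega-\Delta\omega\le2\Lambda-2|\nabla z|^2 .
\]
Testing with the square of a space-time cut-off gives the last assertion. Let $\mathsf p_s$ be the Neumann heat kernel of $\Omega$. Duhamel's formula at $(x,t)$ gives
\[
 2\int_0^1\!\!\int_\Omega\mathsf p_s(x,y)|\nabla z(y,t-s)|^2\,dy\,ds\le1+2\Lambda .
\]
For $s\le1$ we have $\mathsf p_s(x,y)\ge cs^{-d/2}e^{-C|x-y|^2/s}$ \cite{GSC}. So the kernel is at least $c_\theta r_k^{-d}$ on the $k$-th domain of integration in \eqref{osc}. The overlap of these domains is bounded in terms of $\theta$, and \eqref{osc} follows.
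\end{proof}

The next lemma is linear. We write $a_r(t)$ for the mean of $a(\cdot,t)$ over $\Omega_r$.

\begin{lemma}\label{l.decay}
There are $\vartheta\in(0,1/2)$ and $\delta>0$ with the following property. Let $y$ solve \eqref{lin} in $Q_R$, with $\alpha>0$, $R\le r_0$ and $|G|+|H|\le C$. Set $E(r)=1+\fint_{Q_r}|\nabla y|^2$ and $r_k=\vartheta^kR$, and call $r_k$ \emph{rough} if
\[
 \fint_{Q_{r_k}}|a-a_{r_k}|^2>\delta .
\]
If at most $N$ of the radii $r_k\in[r,R]$ are rough, then $rE(r)\le C_NRE(R)$.
\end{lemma}

\begin{proof}
Suppose that $\rho=r_k$ is not rough. Let $w$, with values in $V_{\rho/2}$ and zero initial datum, solve
\[
 \alpha\dot w-\dv\big(a_\rho\C\eps(w)+(a-a_\rho)\C\eps(y)+G\big)=H\qquad\text{in }Q_{\rho/2}.
\]
The energy estimate, H\"older's inequality and (E1) give
\[
 \fint_{Q_{\rho/2}}|\nabla w|^2\le C\fint_{Q_{\rho/2}}|a-a_\rho|^2|\nabla y|^2+C\le C\delta^{\kappa/(2+\kappa)}E(\rho)+C .
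\]
The function $v=y-w$ solves the homogeneous system with stiffness $a_\rho(t)$, and a bi-Lipschitz change of time makes this stiffness constant. By (E2), $|\nabla v|^2\le CE(\rho)$ in $Q_{\vartheta_0\rho}$, where $\vartheta_0$ depends only on $g$. Hence, for $\vartheta\le\vartheta_0$,
\[
 E(\vartheta\rho)\le C_1E(\rho)+C_2\vartheta^{-d-2}\big(\delta^{\kappa/(2+\kappa)}E(\rho)+1\big),
\]
with $C_1,C_2$ independent of $\vartheta$ and of $\delta\le1$. Choose $\vartheta$ with $\vartheta(C_1+1)\le1$, and then $\delta$ with $C_2\vartheta^{-d-2}\delta^{\kappa/(2+\kappa)}\le1$. Then $\Psi_k=r_kE(r_k)$ satisfies $\Psi_{k+1}\le\Psi_k+Cr_k$.

If $r_k$ is rough, we still have $\Psi_{k+1}\le C\Psi_k$. Since $\sum r_k\le2R\le2\Psi_0$, the assertion follows.
\end{proof}

\begin{lemma}\label{l.sup}
Let $x_0\in\overline\Omega$, $R\le r_0$ and $t_1\le T$. Assume that for all $x\in\overline\Omega\cap B_R(x_0)$, $t\in[0,t_1]$ and $r\le r_0$
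\begin{equation}\label{morrey}
 \fint_{Q_r(x,t)}|\nabla u|^2\le\frac Br\quad(\text{if }\alpha>0),
 \qquad
 \fint_{\Omega_r(x)}|\nabla u(t)|^2\le\frac Br\quad(\text{if }\alpha=0).
\end{equation}
Then $|e|\le C(B,R)$ in $\Omega_{R/2}(x_0)\times[0,t_1]$.
\end{lemma}

\begin{proof}
Let $(x_*,t_*)$ maximize $(R-|x-x_0|)\,|e(x,t)|$ over $(\overline\Omega\cap\overline B_R(x_0))\times[0,t_1]$. Put $l=R-|x_*-x_0|$ and $m=|e(x_*,t_*)|$. If $lm\le8$ we are done.

Otherwise $\rho=1/m<l/8$, and $|e|\le2m$ in $\Omega_{l/2}(x_*)\times[0,t_1]$. Lemma \ref{l.LS}, applied in $(0,t_1)$, gives $|\dot z-\Delta z|\le C\rho^{-2}$ in $Q_{2\rho}(x_*,t_*)$. Since $0\le z\le1$, the local H\"older estimate for the heat equation gives $\rho^{1/2}[a]\le C$ in $Q_\rho(x_*,t_*)$. We apply (E2) to $u$ if $\alpha>0$, and to $u(t_*)$ if $\alpha=0$. With \eqref{morrey} this yields
\[
 m^2\le C(1+B/\rho)=C(1+Bm).
\]
Hence $m\le C(1+B)$.
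\end{proof}

\section{Solutions for $\alpha>0$}\label{s.par}

\begin{proof}[Proof of Theorem \ref{t.par}]
Let $(u,z)=(u_M,z_M)$. Testing \eqref{w1} with $u$ bounds $\nabla u$ in $L^2(\Omega\times(-1,T))$. Fix $(x,t)\in\overline Q$. By Poincar\'e's inequality on each time slice,
\[
 \fint_{Q_\rho}|a-a_\rho|^2\le C\theta+C\rho^{-d}\int_{t-\rho^2}^{t-\theta\rho^2}\!\!\int_{\Omega_\rho}|\nabla z|^2 .
\]
Choose $\theta$ with $C\theta\le\delta/2$. By \eqref{osc}, the number of rough radii is then bounded by a constant. Lemma \ref{l.decay} with $R=r_0$ gives \eqref{morrey} at every point, and Lemma \ref{l.sup} gives $|e|_\C^2\le C$ in $Q$. For $M>C$ we thus have $F_M=F$, and $(u,z)$ is a regular solution. Uniqueness follows from Proposition \ref{p.uni}.
\end{proof}

\section{Solutions for $\alpha=0$}\label{s.qs}

In this section $\alpha=0$. We use the quantities
\[
 \Phi_r(x,t)=r^2+r^{2-d}\int_{\Omega_r(x)}|\nabla u(t)|^2,\qquad
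 D_r(x,t)=r^{2-d}\iint_{Q_r(x,t)}\dot z^2 .
\]
Note that $\Phi_r\le(R/r)^{d-2}\Phi_R$ for $r\le R$.

\subsection{Local energy release}

The following estimate uses the equilibrium equation and the inequality $\dot a\le0$, but not the evolution law of $z$.

\begin{proposition}\label{p.release}
Let $(u,z)=(u_M,z_M)$, $x_0\in\overline\Omega$ and $6r\le r_0$. For every closed interval $I\subset[0,T]$,
\[
 \int_I\int_{\Omega_r(x_0)}|\dot a|\,|e|_\C^2\le C\Big(r^d+\sup_{t\in I}\int_{\Omega_{6r}(x_0)}|\nabla u(t)|^2\Big).
\]
\end{proposition}

\begin{proof}
All balls are centred at $x_0$. We fix $s<t$ in $I$ and estimate $\int_{\Omega_r}(a(s)-a(t))|e(s)|_\C^2$ by increments of bounded functions of time.

\medskip\noindent{\bf Step I (the loads).} Let $w(t)\in V_{3r}$ be the minimizer in
\[
 J(t)=\min_{\phi\in V_{3r}}\int_{\Omega_{3r}}\tfrac12a(t)|\eps(\phi)+b(t)|_\C^2-f(t)\cdot\phi .
\]
Then $\|\nabla w\|^2+|J|\le Cr^d$. Using $w(s)$ as a competitor at time $t$, we find
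\begin{equation}\label{J}
 \int_{\Omega_{3r}}(a(s)-a(t))\,|\eps(w(s))+b(s)|_\C^2\le2\big(J(s)-J(t)\big)+Cr^d(t-s).
\end{equation}
The remainder $v=u(s)-w(s)$ satisfies $\la a(s)\C\eps(v),\eps(\phi)\ra=0$ for all $\phi\in V_{3r}$.

\medskip\noindent{\bf Step II (a monotone trace).} On $V_{3r}$ consider the form
\[
 A_t(\phi,\phi')=r^2\la a(t)\C\eps(\phi),\eps(\phi')\ra ,
\]
and let $L_t$ be the associated self-adjoint operator in $L^2(\Omega_{3r})$. By reflection across $\partial\Omega$, functions of $V_{3r}$ extend linearly to functions of $H^1_0(B_{Cr})$ with comparable Dirichlet integral. By Korn's inequality and the min-max principle, the $j$-th eigenvalue of $L_t$ is therefore at least $cj^{2/d}$. Hence
\[
 Z(t)=\operatorname{Tr}L_t^{-d}\le C .
\]
Let $\phi_j$ be an orthonormal basis of eigenfunctions of $L_s$, with eigenvalues $\lambda_j$. Since $a(s)\ge a(t)$, the quadratic form $\mathcal B(\phi)=A_s(\phi,\phi)-A_t(\phi,\phi)$ is nonnegative. Jensen's inequality for the spectral measure of $L_t$ (that is, Peierls' inequality) and the convexity of $\lambda\mapsto\lambda^{-d}$ give
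\[
 \la L_t^{-d}\phi_j,\phi_j\ra\ge\big(\lambda_j-\mathcal B(\phi_j)\big)^{-d}\ge\lambda_j^{-d}+d\,\lambda_j^{-d-1}\mathcal B(\phi_j).
\]
Summing over $j$,
\begin{equation}\label{trace}
 \sum_j\lambda_j^{-d-1}\mathcal B(\phi_j)\le Z(t)-Z(s).
\end{equation}

\medskip\noindent{\bf Step III (localization).} Let $v_0=0$ if $B_{3r}$ meets $\Gamma_D$, and otherwise let $v_0$ be the mean of $v$ over $\Omega_{3r}$. Let $\xi=\zeta(v-v_0)$, where $\zeta\in C_c^\infty(B_{3r})$, $0\le\zeta\le1$ and $\zeta=1$ in $B_{2r}$. Then $\xi\in V_{3r}$, and $A_s(\xi,\phi)=0$ for all $\phi\in V_{2r}$. By Poincar\'e's inequality,
\begin{equation}\label{xi}
 r^{-2}\|\xi\|^2\le C\int_{\Omega_{6r}}|\nabla v|^2\le C\Big(r^d+\int_{\Omega_{6r}}|\nabla u(s)|^2\Big).
\end{equation}
We claim that there is a constant $c_1$ such that
\begin{equation}\label{wave}
 \cos\big(\tau\sqrt{L_s}\big)\xi=\xi\quad\text{in }\Omega_r,\qquad\text{for }0\le\tau\le1/c_1 .
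\end{equation}
Indeed, let $y(\tau)=\xi-\cos(\tau\sqrt{L_s})\xi$ for $\tau\ge0$, and $y(\tau)=0$ for $\tau<0$. Then $\la y'',\phi\ra+A_s(y,\phi)=0$ on $\R$ for all $\phi\in V_{2r}$. After convolution in $\tau$ with a kernel supported in $(0,\infty)$, we may assume that $y$ is smooth with values in $V_{3r}$. We test with $\phi=\omega^2y'$, where $\omega=[2r-|x-x_0|-c_1r\tau]_+$. With $q=|y'|^2+r^2a(s)|\eps(y)|_\C^2$ we obtain
\[
 \frac d{d\tau}\,\frac12\int_\Omega\omega^2q\le(C-c_1)\,r\int_\Omega\omega q\le0
\]
if $c_1$ is large. So $y'=0$ where $\omega>0$, which proves \eqref{wave}.

\medskip\noindent{\bf Step IV (conclusion).} Fix $\chi\in C_c^\infty(0,1/c_1)$ with integral $1$. The function $m(\lambda)=\int\chi(\tau)\cos(\tau\sqrt\lambda)\,d\tau$ decays faster than any power of $\lambda$. By \eqref{wave},
\[
 \tilde\xi=m(L_s)\xi=\sum_jm(\lambda_j)\la\xi,\phi_j\ra\phi_j
\]
coincides with $v-v_0$ in $\Omega_r$. The triangle inequality for the seminorm $\mathcal B^{1/2}$, the Cauchy--Schwarz inequality and \eqref{trace} give
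\begin{align*}
 r^2\int_{\Omega_r}(a(s)-a(t))|\eps(v)|_\C^2\le\mathcal B(\tilde\xi)
 &\le\Big(\sum_j\lambda_j^{d+1}m(\lambda_j)^2\la\xi,\phi_j\ra^2\Big)\sum_j\lambda_j^{-d-1}\mathcal B(\phi_j)\\
 &\le C\|\xi\|^2\big(Z(t)-Z(s)\big).
\end{align*}
Recall that $e(s)=\eps(v)+\eps(w(s))+b(s)$. Combining the last estimate with \eqref{J} and \eqref{xi}, we get
\begin{multline*}
 \int_{\Omega_r}(a(s)-a(t))|e(s)|_\C^2\le C\Big(r^d+\sup_I\int_{\Omega_{6r}}|\nabla u|^2\Big)\big(Z(t)-Z(s)\big)\\
 +4\big(J(s)-J(t)\big)+Cr^d(t-s).
\end{multline*}
We sum over the intervals of a partition of $I$. The right-hand side telescopes, with $0\le Z\le C$ and $|J|\le Cr^d$. Since $e$ is continuous, the left-hand side tends to $\int_I\int_{\Omega_r}|\dot a||e|_\C^2$ as the mesh tends to zero.
\end{proof}

\begin{corollary}\label{c.diss}
For $(u,z)=(u_M,z_M)$, $x\in\overline\Omega$, $t\le T$ and $12r\le r_0$,
\begin{equation}\label{diss}
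 D_r(x,t)\le C_0\Big(1+\sup_{t-4r^2\le s\le t}\Phi_{12r}(x,s)\Big).
\end{equation}
\end{corollary}

\begin{proof}
We have $\dot z^2=(\Delta z+F_M)\dot z\le\dot z\Delta z+\frac12|\dot a||e|_\C^2+\Lambda\dot z$. Let $\zeta$ be a standard cut-off, equal to $1$ in $Q_r$ and vanishing near the bottom and the lateral boundary of $B_{2r}(x)\times(t-4r^2,t)$. By \eqref{parts}, Young's inequality and $0\le z\le1$,
\[
 \iint\zeta^2\dot z^2\le Cr^{-2}\iint_{Q_{2r}}|\nabla z|^2+C\iint_{Q_{2r}}|\dot a||e|_\C^2+Cr^d .
\]
Now apply Lemma \ref{l.osc} and Proposition \ref{p.release}.
\end{proof}

\subsection{Existence}\label{s.ex}

By \eqref{w1} and \eqref{w3}, $u_M$ is bounded in $L^\infty(0,T;V)$ and $z_M$ is bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$. Along a sequence $M\to\infty$, fixed from now on, $z_M$ converges to some $z$ weakly$^*$ in these spaces and strongly in $C([0,T];L^2)$. The equilibrium displacement depends continuously, in $V$, on the time and on the damage in $L^2$. Hence
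\begin{equation}\label{conv}
 u_M\to u\quad\text{in }C([0,T];V),
\end{equation}
where $u(t)$ is the equilibrium displacement for $z(t)$. In particular the truncated driving forces converge to $F$ in $L^1(Q)$. We may thus pass to the limit in $\dot z_M-\Delta z_M\ge F_M$ and, by lower semicontinuity, in \eqref{w3}. So $(u,z)$ is a weak solution, with $\mu=\dot z$.

By \eqref{conv}, for fixed $r$ the function $\Phi_r$ of the limit is continuous, and it is the uniform limit of the corresponding functions $\Phi^M_r$. By lower semicontinuity, \eqref{osc} and \eqref{diss} hold also for $(u,z)$.

\subsection{Decay of the elastic energy}

The two lemmas of this subsection hold, with the same constants, for $(u_M,z_M)$ and for the limit.

\begin{lemma}\label{l.slice}
Let $r\le R\le r_0$. If $D_\rho(x,t)\le D$ for all $\rho\in[r,R]$, then
\[
 \Phi_r(x,t)\le C_D\,\frac rR\,\Phi_R(x,t).
\]
\end{lemma}

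\begin{proof}
Let $\rho\in[r,R]$, $\theta<1/2$ and $s\in(t-2\theta\rho^2,t-\theta\rho^2)$. By the Cauchy--Schwarz inequality,
\[
 \int_{\Omega_\rho}|z(t)-z(s)|^2\le2\theta D\rho^d .
\]
We apply Poincar\'e's inequality to $z(s)$ and average over $s$, obtaining
\[
 \fint_{\Omega_\rho}|a(t)-a_\rho(t)|^2\le C\theta D+\frac C\theta\,\rho^{-d}\int_{t-\rho^2}^{t-\theta\rho^2}\!\!\int_{\Omega_\rho}|\nabla z|^2 .
\]
Choose $\theta$ with $C\theta D\le\delta/2$. By \eqref{osc}, the time-independent stiffness $a(\cdot,t)$ has at most $N=N(D)$ rough radii in $[r,R]$. We apply Lemma \ref{l.decay} to $y=u(\cdot,t)$, which is a stationary solution of \eqref{lin} with $\alpha=1$. Since $\Phi_\rho$ is comparable to $\rho^2E(\rho)$, this is the assertion.
\end{proof}

\begin{lemma}\label{l.eps}
There is $\epsilon_0>0$ with the following property. If $R\le r_0$ and $\Phi_R(x,s)\le\epsilon_0$ for all $s\in[t-2R^2,t]$, then $\Phi_r(x,t)\le Cr/R$ for all $r\le R$.
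\end{lemma}

\begin{proof}
Let $\lambda\le1/24$, to be chosen, and set $\epsilon_0=\lambda^{d-2}$. Suppose that $\Phi_R(x,\cdot)\le\epsilon_0$ in an interval $[t'-R^2,t']$. In this interval $\Phi_\rho(x,\cdot)\le1$ for $\rho\in[\lambda R,R]$. So \eqref{diss} gives $D_\rho(x,t')\le2C_0$ for $\rho\in[\lambda R,R/12]$. By Lemma \ref{l.slice},
\[
 \Phi_{\lambda R}(x,t')\le C\lambda\,\Phi_{R/12}(x,t')\le C'\lambda\epsilon_0 ,
\]
where $C'$ does not depend on $\lambda$. We fix $\lambda$ with $C'\lambda\le1$.

The smallness assumption thus passes from the radius $R$ to the radius $\lambda R$, on a time interval shortened by $R^2$ at its lower end. We iterate, noting that $\sum_k\lambda^{2k}\le3/2$. This gives $\Phi_{\lambda^kR}(x,s)\le\epsilon_0$ for all $k$ and all $s\in[t-R^2/2,t]$. Hence $\Phi_\rho(x,s)\le1$ for these $s$ and all $\rho\le R$. By \eqref{diss}, $D_\rho(x,t)\le2C_0$ for all $\rho\le R/12$, and Lemma \ref{l.slice} concludes the proof.
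\end{proof}

\subsection{The singular set}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $(u,z)$ be the solution constructed in \S\ref{s.ex}.

\medskip\noindent{\bf Step I.} For $X_0=(x_0,t_0)\in\overline Q$, we show that the following conditions are equivalent.
\begin{itemize}
\item[(a)] $u$ is essentially bounded in $Q_R(X_0)$ for some $R>0$.
\item[(b)] $\sup_{r\le r_0}D_r(X_0)<\infty$.
\item[(c)] There is $B$ such that $\Phi^M_r(X)\le Br$ for all $X$ in a neighbourhood of $X_0$, all $r\le r_0$ and all large $M$.
\item[(d)] $X_0\notin\Sigma$.
\end{itemize}

Assume (a). Testing \eqref{w1} with $\zeta^2u$, for a cut-off $\zeta$, gives Caccioppoli's inequality $\Phi_r(x_0,s)\le C(1+\|u(s)\|^2_{L^\infty(\Omega_{2r})})$. Then (b) follows from \eqref{diss}.

Assume (b), and let $R\le r_0/2$. If $s\in[t_0-3R^2,t_0]$ and $\rho\in[R,r_0/2]$, then $Q_\rho(x_0,s)\subset Q_{2\rho}(X_0)$. Hence $D_\rho(x_0,s)$ is bounded independently of $R$, $\rho$ and $s$. Since $\Phi_{r_0/2}\le C$, Lemma \ref{l.slice} gives $\Phi_R(x_0,s)\le CR$, with $C$ independent of $R$. Fix $R$ with $CR\le\epsilon_0/2$. By continuity and uniform convergence, $\Phi_R^M\le\epsilon_0$ in a neighbourhood of $\{x_0\}\times[t_0-3R^2,t_0]$ for all large $M$. Lemma \ref{l.eps}, applied to $(u_M,z_M)$, gives (c).

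Assume (c). By \eqref{conv} the same bound holds for $u$. By Morrey's lemma, $u(t)$ is H\"older continuous near $x_0$, uniformly for $t$ near $t_0$. It is also bounded in $L^2$, so (d) holds. Finally, (d) clearly implies (a).

The equivalence of (b) and (d) is assertion iv).

\medskip\noindent{\bf Step II.} The set $\Sigma$ is closed by definition. It contains no point with $t=0$, because $D_r(x,0)=0$. Fix $D>0$. Every point of $\Sigma$ is the centre of arbitrarily small parabolic balls, of radius $r$, on which the integral of $\dot z^2$ exceeds $Dr^{d-2}$. By Vitali's lemma we can select disjoint ones, with radii $r_i$ as small as we like, whose fivefold enlargements cover $\Sigma$. Then
\[
 \sum_ir_i^{d-2}\le CD^{-1}\iint_Q\dot z^2 .
\]
Letting $D\to\infty$ we get $\mathcal P^{d-2}(\Sigma)=0$, which proves i).

\medskip\noindent{\bf Step III.} Let $x_0\in\overline\Omega\setminus S_t$. Condition (c) holds at every point of the compact set $\{x_0\}\times[0,t]$. So there is $R>0$ such that $u_M$ satisfies \eqref{morrey} in $(\overline\Omega\cap B_R(x_0))\times[0,t]$, uniformly for large $M$. By Lemma \ref{l.sup},
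\begin{equation}\label{bound}
 |\eps(u_M)+b|\le C\qquad\text{in }\Omega_{R/2}(x_0)\times[0,t].
\end{equation}
By Lemma \ref{l.LS}, $\dot z_M-\Delta z_M$ is bounded in the same set. Hence, in $\Omega_{R/4}(x_0)\times(0,t)$, the functions $z_M$ are bounded in every $W^{2,1}_p$, $\nabla z_M\to\nabla z$ uniformly, and the truncated driving forces converge to $F$ in $L^2$.

Take $\zeta\in C_c^\infty(B_{R/4}(x_0))$. In the identity $\iint\zeta^2(\dot z_M-\Delta z_M-F_M)\dot z_M=0$ we rewrite the middle term by \eqref{parts}, pass to the limit, and use \eqref{parts} again. By lower semicontinuity,
\[
 \int_0^t\!\!\int_\Omega\zeta^2(\dot z-\Delta z-F)\,\dot z\le0 .
\]
Both factors are nonnegative, so $\dot z=[\Delta z+F]_+$ a.e.\ there. Since $\nabla z$ is bounded, local elliptic regularity bounds $u(s)$ in $W^{2,p}$ near $x_0$, uniformly for $s\le t$. As $u\in C([0,T];V)$, the gradient $\nabla u$ is continuous. This proves ii).

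\medskip\noindent{\bf Step IV.} If $S_t=\emptyset$, then by compactness \eqref{bound} holds in all of $\Omega\times[0,t]$. For large $M$ the truncation is inactive there, so $(u_M,z_M)$ is a regular solution in $[0,t]$. By Proposition \ref{p.uni}, every weak solution in $[0,t]$ coincides with it, and in particular $(u,z)$ does. This proves iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.main}]
Let $(u',z')$ be a weak solution with $u'\in L^\infty(Q)$. Suppose that $\Sigma\ne\emptyset$, and let $(x_0,t_0)\in\Sigma$ with $t_0>0$ minimal. By iii), $u=u'$ for $t<t_0$. Hence (a) holds at $(x_0,t_0)$, a contradiction. So $\Sigma=\emptyset$, and iii) applies with $t=T$.

If $d=2$, then $\mathcal P^0$ is the counting measure and i) gives $\Sigma=\emptyset$. In the antiplane setting, $u(t)$ solves a scalar equation with bounded measurable coefficients and bounded data. It is therefore bounded, uniformly in $t$, by Stampacchia's truncation argument.
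\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADN} S.~Agmon, A.~Douglis, L.~Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. \emph{Comm. Pure Appl. Math.} 17 (1964).
\bibitem{AK} G.~Akagi, M.~Kimura. Unidirectional evolution equations of diffusion type. \emph{J. Differential Equations} 266 (2019).
\bibitem{Al} S.~Almi. Irreversibility and alternate minimization in phase field fracture: a viscosity approach. arXiv:1909.12092.
\bibitem{ABN} S.~Almi, S.~Belz, M.~Negri. Convergence of discrete and continuous unilateral flows for Ambrosio--Tortorelli energies and application to mechanics. \emph{ESAIM Math. Model. Numer. Anal.} 53 (2019).
\bibitem{Am} H.~Amann. Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. In \emph{Function spaces, differential operators and nonlinear analysis}, Teubner, 1993.
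\bibitem{BS} E.~Bonetti, G.~Schimperna. Local existence for Fr\'emond's model of damage in elastic materials. \emph{Contin. Mech. Thermodyn.} 16 (2004).
\bibitem{Ca} L.~Caffarelli. Regularity theorems for weak solutions of some nonlinear systems. \emph{Comm. Pure Appl. Math.} 35 (1982).
\bibitem{CKN} L.~Caffarelli, R.~Kohn, L.~Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 35 (1982).
\bibitem{Cam} S.~Campanato. Equazioni paraboliche del secondo ordine e spazi $\mathcal L^{2,\theta}(\Omega,\delta)$. \emph{Ann. Mat. Pura Appl.} 73 (1966).
\bibitem{CGT} J.~Cheeger, M.~Gromov, M.~Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.} 17 (1982).
\bibitem{DG} E.~De Giorgi. Un esempio di estremali discontinue per un problema variazionale di tipo ellittico. \emph{Boll. Un. Mat. Ital.} 1 (1968).
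\bibitem{FP} X.~Feng, A.~Prohl. Analysis of gradient flow of a regularized Mumford--Shah functional for image segmentation and image inpainting. \emph{M2AN Math. Model. Numer. Anal.} 38 (2004).
\bibitem{GS} M.~Giaquinta, M.~Struwe. On the partial regularity of weak solutions of nonlinear parabolic systems. \emph{Math. Z.} 179 (1982).
\bibitem{GSC} P.~Gyrya, L.~Saloff-Coste. Neumann and Dirichlet heat kernels in inner uniform domains. \emph{Ast\'erisque} 336 (2011).
\bibitem{HK} C.~Heinemann, C.~Kraus. Existence of weak solutions for Cahn--Hilliard systems coupled with elasticity and damage. \emph{Adv. Math. Sci. Appl.} 21 (2011).
\bibitem{KN} M.~Kimura, M.~Negri. Weak solutions for gradient flows under monotonicity constraints. arXiv:1908.10111.
\bibitem{KTT} M.~Kimura, T.~Takaishi, Y.~Tanaka. What is the physical origin of the gradient flow structure of variational fracture models? arXiv:2311.00730.
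\bibitem{KRZ} D.~Knees, R.~Rossi, C.~Zanini. A vanishing viscosity approach to a rate-independent damage model. \emph{Math. Models Methods Appl. Sci.} 23 (2013).
\bibitem{KRZ2} D.~Knees, R.~Rossi, C.~Zanini. Balanced viscosity solutions to a rate-independent system for damage. arXiv:1704.08849.
\bibitem{LRR} R.~Lasarzik, E.~Rocca, R.~Rossi. Existence and weak-strong uniqueness for damage systems in viscoelasticity. arXiv:2409.00528.
\bibitem{MWH} C.~Miehe, F.~Welschinger, M.~Hofacker. Thermodynamically consistent phase-field models of fracture: variational principles and multi-field FE implementations. \emph{Internat. J. Numer. Methods Engrg.} 83 (2010).
\bibitem{Ne} M.~Negri. A unilateral $L^2$-gradient flow and its quasi-static limit in phase-field fracture by an alternate minimizing movement. \emph{Adv. Calc. Var.} 12 (2019).
\bibitem{Ra} M.~Rakovsky. Existence, uniqueness and regularity of solutions to the parabolic Ambrosio--Tortorelli system. arXiv:2607.03373.
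\bibitem{So} V.~A.~Solonnikov. On boundary value problems for linear parabolic systems of differential equations of general form. \emph{Proc. Steklov Inst. Math.} 83 (1965).
\bibitem{TK} T.~Takaishi, M.~Kimura. Phase field model for mode III crack growth in two dimensional elasticity. \emph{Kybernetika} 45 (2009).
\bibitem{Tr} G.~M.~Troianiello. \emph{Elliptic differential equations and obstacle problems}. Plenum Press, 1987.
\end{thebibliography}

\end{document}
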